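\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Invariant partitions of flag-transitive $2$-designs]{Invariant partitions of flag-transitive $2$-designs and the Higman--McLaughlin theorem for prime $\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}

\begin{abstract}
Let $G$ be a flag-transitive automorphism group of a non-trivial $2$-$(v,k,\lambda)$ design. We prove that two $G$-invariant partitions of the point set are comparable unless their meet is the partition into singletons. From this we determine the posets whose block structures can be preserved by such a group, and the least block size for each. In particular, $G$ preserves no grid of dimension at least $3$, which answers a question of Alavi, Amarra, Daneshkhah, Devillers and Praeger. We also prove that $G$ is point-primitive whenever the replication number is the square of a prime. This excludes the Fermat prime family left open by Montinaro, so there are exactly three flag-transitive, point-imprimitive $2$-designs with $\lambda$ prime.
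\end{abstract}

\maketitle

\section{Introduction and Main Results}

A $2$-$(v,k,\lambda)$ \emph{design} $\D=(\PP,\mathcal{B})$ consists of a set $\PP$ of $v$ points and a set $\mathcal{B}$ of $k$-subsets of $\PP$, the blocks, such that any two points lie on exactly $\lambda\geq1$ blocks. It is \emph{non-trivial} when $2<k<v$. Every point lies on $r=\lambda(v-1)/(k-1)$ blocks, and $r$ is the \emph{replication number}. A group $G\leq\mathrm{Aut}(\D)$ is \emph{flag-transitive} if it is transitive on the incident point-block pairs. The $G$-invariant partitions of $\PP$ form a lattice, in which $\Sigma\preceq\Sigma'$ means that $\Sigma$ refines $\Sigma'$. The \emph{trivial} partitions are $\{\PP\}$ and the \emph{discrete} partition into singletons, and $G$ is \emph{point-primitive} if it preserves no others. An invariant partition is \emph{minimal} if it is minimal among the non-discrete ones.

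In 1961 Higman and McLaughlin \cite{HM} proved that flag-transitivity implies point-primitivity when $\lambda=1$, and Dembowski \cite[2.3.7(a)]{De} extended this to $(r,\lambda)=1$. The implication fails in general, although Davies \cite{Da} showed that there are only finitely many exceptions for each $\lambda$. Devillers and Praeger \cite{DP1,DP2} found all of them for $\lambda\leq4$. Montinaro \cite{M1} classified the symmetric ones with $k>\lambda(\lambda-3)/2$ in which a block meets a class of the partition in at least three points. We use the method of \cite{M1} on two open problems about designs that need not be symmetric.

The first problem is to decide which systems of partitions a flag-transitive group can preserve. Let $I$ be a finite poset and let $\PP=\prod_{i\in I}E_i$, where $|E_i|\geq2$. For each down-set $J$ of $I$, let $\Sigma_J$ be the partition in which two points are equivalent when they agree in all coordinates outside $J$. These partitions form a \emph{poset block structure} on $I$, whose automorphism group is a generalised wreath product \cite{BPRS}. When $I$ is an antichain of size $s$, the structure is an \emph{$s$-dimensional grid}. Block-transitive designs on poset block structures are studied by Amarra, Devillers and Praeger in \cite{ADP2}. Flag-transitive examples are known for all chains \cite{ADP1} and for $2$-dimensional grids \cite{ADDP}. Alavi, Amarra, Daneshkhah, Devillers and Praeger \cite[Section 1]{AADDP} constructed block-transitive $2$-designs on grids of dimensions $3$ and $4$, and asked whether a flag-transitive group can preserve a grid of dimension at least $3$. We prove a general restriction on the lattice of invariant partitions, and then settle the problem for every poset.

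\begin{theorem}\label{main}
Let $G$ be a flag-transitive automorphism group of a non-trivial $2$-$(v,k,\lambda)$ design. Then two $G$-invariant partitions whose meet is not discrete are comparable. Moreover, either the $G$-invariant partitions form a chain, or $r>2\lambda$, there are at least two minimal partitions, and the join $\Sigma^*$ of all minimal partitions has the following properties:
\begin{enumerate}
\item Every $G$-invariant partition is comparable with $\Sigma^*$, and those above $\Sigma^*$ form a chain.
\item Apart from the discrete partition and the minimal ones, at most one $G$-invariant partition lies strictly below $\Sigma^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{poset}
Let $I$ be a poset with $s\geq2$ elements. Some non-trivial $2$-design has a flag-transitive automorphism group preserving a poset block structure on $I$ if and only if one of the following holds:
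\begin{enumerate}
\item $I$ is a chain.
\item $I$ has exactly two minimal elements, and its other elements form a (possibly empty) chain lying above both.
\end{enumerate}
For each such $I$ there are infinitely many designs, and the least block size is $2\cdot3^{2^{s-1}-1}$. In particular, no flag-transitive automorphism group of a non-trivial $2$-design preserves a grid of dimension at least $3$.
\end{theorem}

There can be more than two minimal partitions, as happens for a $2$-$(96,20,4)$ design \cite[Section 1.1]{ADP2}. We do not know whether the extra partition allowed in Theorem \ref{main}(2) ever occurs. Theorem \ref{poset} does not depend on this.

The second problem is the analogue of the Higman--McLaughlin theorem for prime $\lambda$. Montinaro \cite[Theorem 1.1]{M2} proved that a non-trivial $2$-design with $\lambda$ prime and a flag-transitive, point-imprimitive group is either one of the three designs in Corollary \ref{prime} below, or has parameters
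\begin{equation}\label{fermat}
(v,k,\lambda)=\bigl(q^2(q+2),\,q(q+1),\,q+1\bigr),\qquad q+1>3\text{ a Fermat prime}.
\end{equation}
He left open whether the latter designs exist. In (\ref{fermat}) we have $v-1=(q+1)(k-1)$, so $r=\lambda^2$. Designs with $r$ the square of a prime were studied, for alternating socle, by Shen, Chen and Zhou \cite{SCZ}. We show that this condition on $r$ alone forces primitivity.

\begin{theorem}\label{square}
If the replication number of a non-trivial $2$-design is the square of a prime, then every flag-transitive automorphism group of the design is point-primitive.
\end{theorem}

Thus (\ref{fermat}) does not occur, and Montinaro's theorem takes its final form.

\begin{corollary}\label{prime}
A non-trivial $2$-$(v,k,\lambda)$ design with $\lambda$ prime admits a flag-transitive, point-imprimitive automorphism group if and only if it is one of the two $2$-$(16,6,2)$ designs of \cite[Section 1.2]{ORR} or the $2$-$(45,12,3)$ design of \cite[Construction 4.2]{P}.
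\end{corollary}

The proofs are organised as follows. In \cite[Section 2]{M1} the traces of the blocks on a class of imprimitivity are shown to form a flag-transitive design, each trace being cut out by the same number of blocks, the \emph{overlap number}. This construction also appears in \cite{CZ,MS}. In Section 2 we state it for more general point sets, and use it to count the classes on which a block has empty trace. In Section 3 we apply that count to the classes of one partition which meet a given class of another. This proves Theorem \ref{main}, and Theorem \ref{poset} follows in Section 4. In Section 5, where $r=p^2$, we take traces on the fixed points of suitable $p$-subgroups. The overlap number is then $p$, so the design of traces is point-primitive by Dembowski's theorem. Sections 6 and 7 use this to exclude the two arithmetically possible types of partition. Only Corollary \ref{prime} depends, through \cite{M2}, on the classification of the finite simple groups.

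\section{Traces and overlap numbers}

Let $G$ be a flag-transitive automorphism group of a $2$-$(v,k,\lambda)$ design $\D$. In this section we only assume that $2\leq k<v$. Put
\[
g=(r,\lambda),\qquad r=gR,\qquad \lambda=ga,\qquad \rho=\frac{\lambda}{r}=\frac aR,\qquad \sigma=1-\rho.
\]
Then $(a,R)=1$ and $1\leq a<R$. The \emph{trace} of a block $B$ on a point set $F$ is $B\cap F$, and $B$ \emph{misses} $F$ if this is empty. For $H\leq G$, we write $H(F)$ for the pointwise stabiliser of $F$, and $H(\Sigma)$ for the kernel of $H$ on an invariant partition $\Sigma$. The first lemma is standard.

\begin{lemma}\label{flat}
Let $(x,B)$ be a flag, and let $H\leq G_x$ be transitive on the blocks through $x$. If $X\subseteq\PP\setminus\{x\}$ is $H$-invariant, then $|B\cap X|=\rho|X|$. In particular, $R$ divides $|X|$.
\end{lemma}

\begin{proof}
All blocks through $x$ meet $X$ in the same number of points, and each point of $X$ lies on $\lambda$ of them. Hence $r|B\cap X|=\lambda|X|$.
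\end{proof}

\begin{lemma}\label{trace}
Let $F$ be a set of at least two points, and let $N\leq G$ preserve $F$ and be transitive on the flags $(x,B)$ with $x\in F$. Then the following hold:
\begin{enumerate}
\item Every non-empty trace on $F$ has size $\ell=\rho|F|+\sigma$, and $1<\ell<|F|$.
\item The number $\theta$ of blocks with a given non-empty trace is a constant dividing $g$.
\item The distinct non-empty traces form a $2$-$(|F|,\ell,\lambda/\theta)$ design with replication number $r/\theta$, on which $N$ acts flag-transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{flat} to $N_x$ and $F\setminus\{x\}$, and recall that $0<\rho<1$. Since $N$ is transitive on the blocks meeting $F$, the number $\theta$ is constant. The $r$ blocks through a point of $F$ therefore give $r/\theta$ traces, and the $\lambda$ blocks through two points of $F$ give $\lambda/\theta$ traces. This proves (2) and (3).
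\end{proof}

Following \cite{M1}, we call $\theta$ the \emph{overlap number} of $F$. The lemma applies to any class $\Delta$ of a non-discrete invariant partition, with $N=G_\Delta$. So, for every invariant partition with classes of size $c$, the non-empty traces on the classes have size $\ell=\rho c+\sigma$. Also $c\equiv1\pmod R$ by Lemma \ref{flat}. The next lemma is a form of \cite[Lemma 5]{DP1}, and contains Dembowski's theorem.

\begin{lemma}\label{fisher}
Let $\Sigma$ be a non-trivial $G$-invariant partition with $d$ classes of size $c$. Then there are positive integers $e,h$ such that
\[
c=1+eR,\qquad d=1+hR,\qquad \ell=1+ae,\qquad aeh<g.
\]
In particular, $G$ is point-primitive if $g=1$.
\end{lemma}

\begin{proof}
Both $c$ and $v=cd$ are congruent to $1$ modulo $R$, which gives the three equalities. By Fisher's inequality, $gR=r\geq k=1+a(e+h+ehR)>aehR$.
\end{proof}

\begin{lemma}\label{miss}
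Let $\Sigma$ be a $G$-invariant partition with trace size $\ell$, and let $(x,B)$ be a flag.
\begin{enumerate}
\item If $\mathcal{T}$ is a $G_x$-invariant set of classes, none containing $x$, then $B$ misses exactly $\sigma|\mathcal{T}|/\ell$ members of $\mathcal{T}$.
\item A class not containing $x$ is missed by exactly $\sigma r/\ell$ of the blocks through $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the class size. By Lemma \ref{flat}, $B$ contains $\rho c|\mathcal{T}|$ points of the union of $\mathcal{T}$, so it meets $\rho c|\mathcal{T}|/\ell$ members of $\mathcal{T}$. Similarly, a class not containing $x$ is met by $\lambda c/\ell=\rho cr/\ell$ blocks through $x$. Both assertions follow from $1-\rho c/\ell=\sigma/\ell$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From here on $\D$ is non-trivial. Put
\[
\tau=\frac{\rho}{\sigma}=\frac{a}{R-a}\geq\frac1{R-1}.
\]
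For an invariant partition $\Sigma_i$, denote the class size by $c_i$ and the trace size by $\ell_i$, and set
\[
\zeta_i=\ell_i/\sigma=1+\tau c_i.
\]
Everything in this section comes from the following inequality. For nested partitions it also follows from the divisibility of trace sizes used in \cite{ADP1}. What matters here is that the partitions need not be nested.

\begin{proposition}\label{key}
Let $\Sigma_1\not\preceq\Sigma_2$ be $G$-invariant partitions with meet $\Sigma_0$. Then $c_1/c_0\geq1+\zeta_2$. In particular, $c_1>\tau c_0c_2$.
\end{proposition}

\begin{proof}
Let $(x,B)$ be a flag and let $\Delta$ be the class of $\Sigma_1$ containing $x$. Let $\mathcal{T}$ consist of the classes of $\Sigma_2$ which meet $\Delta$ and do not contain $x$. Then $\mathcal{T}$ is $G_x$-invariant and $|\mathcal{T}|=c_1/c_0-1>0$. By Lemma \ref{miss}(1), the positive number $|\mathcal{T}|/\zeta_2$ is an integer. Hence $|\mathcal{T}|\geq\zeta_2$.
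\end{proof}

Let $\hgt(\Sigma)$ be the greatest number of steps in a strictly increasing chain of invariant partitions from the discrete partition to $\Sigma$. All class sizes are congruent to $1$ modulo $R$, so each step multiplies the class size by at least $R+1$.

\begin{lemma}\label{incomp}
If $\Sigma_1$ and $\Sigma_2$ are incomparable $G$-invariant partitions, then their meet is discrete, $r>2\lambda$, and $\hgt(\Sigma_1)+\hgt(\Sigma_2)\leq3$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the meet. Proposition \ref{key} gives $c_1>\tau c_0c_2$ and $c_2>\tau c_0c_1$, so $\tau c_0<1$. Thus $c_0<R-1$, which forces $c_0=1$. Then $\tau<1$, that is, $r>2\lambda$.

For $i=1,2$, take a longest chain from the discrete partition to $\Sigma_i$. Let $\Sigma_i'$ be its first non-discrete term, with class size $c_i'$. The meet of $\Sigma_1'$ and $\Sigma_2$ is discrete, so $c_1'>\tau c_2$ by Proposition \ref{key}. Likewise $c_2'>\tau c_1$. Therefore
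\[
(R+1)^{\hgt(\Sigma_1)+\hgt(\Sigma_2)-2}\leq\frac{c_1c_2}{c_1'c_2'}<\tau^{-2}\leq(R-1)^2,
\]
and the exponent on the left is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is part of Lemma \ref{incomp}. It shows that the invariant partitions above any given minimal partition form a chain. Suppose that the whole lattice is not a chain. Then there are at least two minimal partitions, and $r>2\lambda$. Every non-discrete invariant partition lies above some minimal partition, and $\Sigma^*$ lies above all of them. This gives (1).

Let $\Sigma\prec\Sigma^*$ be neither discrete nor minimal. Some minimal partition does not refine $\Sigma$, and is therefore incomparable with it. Hence $\hgt(\Sigma)=2$ by Lemma \ref{incomp}. Two distinct partitions of height $2$ would be incomparable, contrary to the same lemma. This gives (2).
\end{proof}

\begin{proposition}\label{depth}
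Let $\Sigma_0\prec\Sigma_1\prec\dots\prec\Sigma_s=\{\PP\}$ be $G$-invariant partitions, where $s\geq2$. Then $k\geq2\cdot3^{2^{s-1}-1}$.
\end{proposition}

\begin{proof}
By Proposition \ref{key} we have $c_{i+1}\geq c_i(1+\zeta_i)$, and so
\[
\zeta_{i+1}\geq1+(\zeta_i-1)(\zeta_i+1)=\zeta_i^2.
\]
Also $k=\sigma\zeta_s$. If $\sigma\leq2/3$, then $\zeta_1\geq2/\sigma$ gives $k\geq2(2/\sigma)^{2^{s-1}-1}\geq2\cdot3^{2^{s-1}-1}$. If $\sigma>2/3$, we use $\zeta_2\geq1+(R+1)^2/(R-1)\geq9$ to obtain $k>\frac23\cdot9^{2^{s-2}}=2\cdot3^{2^{s-1}-1}$.
\end{proof}

\section{Proof of Theorem \ref{poset}}

The examples are built with a converse of Lemma \ref{flat}, which is the flag-transitive case of a well-known criterion (see \cite[Proposition 1.3]{CP}).

\begin{lemma}\label{crit}
Let $G$ be transitive on $\PP$, let $B\subset\PP$ with $2<|B|<|\PP|$, and let $x\in B$. Suppose that $G_B$ is transitive on $B$, and that there is a constant $\rho$ with $|B\cap X|=\rho|X|$ for every $G_x$-orbit $X\neq\{x\}$. Then $(\PP,B^G)$ is a $2$-design with $\lambda/r=\rho$, and $G$ is flag-transitive on it.
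\end{lemma}

\begin{proof}
Flag-transitivity is clear. So each of the $r$ blocks through $x$ meets $X$ in $\rho|X|$ points. As $G_x$ is transitive on $X$, each point of $X$ lies on $\rho r$ of these blocks.
\end{proof}

\begin{lemma}\label{extend}
Let $G$ be flag-transitive on a non-trivial $2$-design with point set $\PP$ and a block $B$. Put $\zeta=k/\sigma$, let $t$ be a positive integer such that $t\zeta$ is an integer, and let $d=1+t\zeta$. Then the images of $B'=B\times\{1,\dots,d-t\}$ under $G\wr S_d$ are the blocks of a non-trivial $2$-design on $\PP\times\{1,\dots,d\}$ with the same value of $\rho$, on which $G\wr S_d$ is flag-transitive.
\end{lemma}

\begin{proof}
Since $\zeta=1+\tau v>1$, we have $1<d-t<d$. The stabiliser of $B'$ contains $G_B\wr S_{d-t}$, so it is transitive on $B'$. Let $x\in B$. On the points other than $(x,1)$, the stabiliser of $(x,1)$ has the orbits $X\times\{1\}$, where $X\neq\{x\}$ is a $G_x$-orbit, and one further orbit $\PP\times\{2,\dots,d\}$. The former satisfy the condition of Lemma \ref{crit}, by Lemma \ref{flat}. The latter has $v(d-1)$ points, and the number of these in $B'$ is
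\[
k(d-t-1)=\sigma\zeta\cdot t\tau v=\rho v(d-1).
\]
Hence Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poset}]
Suppose that a flag-transitive group preserves a poset block structure on $I$. We have $\Sigma_J\preceq\Sigma_{J'}$ if and only if $J\subseteq J'$. The meet of $\Sigma_J$ and $\Sigma_{J'}$ is $\Sigma_{J\cap J'}$, and only $\Sigma_\varnothing$ is discrete. So, by Theorem \ref{main}, incomparable down-sets of $I$ are disjoint.

Let $i,j\in I$ be incomparable, and let $J$ consist of the elements lying strictly below $i$ or strictly below $j$. The down-sets $J\cup\{i\}$ and $J\cup\{j\}$ are incomparable, so $J=\varnothing$. Thus a non-minimal element of $I$ is comparable with every element. If $i,j,j'$ were three minimal elements, then $\{i,j\}$ and $\{i,j'\}$ would be incomparable down-sets which are not disjoint. Hence (1) or (2) holds. The lower bound on $k$ follows from Proposition \ref{depth}, since $I$ has a chain of $s+1$ down-sets.

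For the converse we start with $s=2$, where examples are known \cite{ADDP,CP}. Let $E$ be a set of even size $n\geq4$, let $m=n/2+1$, and identify $\mathbb{Z}_m$ with a subset of $E$. In $\PP=E\times E$ take
\[
B=\{(i,i),\,(i,i+1):i\in\mathbb{Z}_m\}.
\]
The stabiliser of $B$ in $S_n\times S_n$ is transitive on $B$, because it induces the maps $(i,j)\mapsto(i+1,j+1)$ and $(i,j)\mapsto(-i,1-j)$. The stabiliser of a point of $B$ has orbits of lengths $n-1$, $n-1$ and $(n-1)^2$ on the other points, and these contain $1$, $1$ and $n-1$ points of $B$. So Lemma \ref{crit} applies to $S_n\times S_n$ with $\rho=1/(n-1)$, and hence also to its overgroup $S_n\wr S_n$. These two groups deal with the two posets of size $2$.

If the group $G$ in Lemma \ref{extend} preserves a poset block structure, then $G\wr S_d$ preserves one on the poset obtained by adjoining a greatest element. Applying that lemma $s-2$ times, we obtain a design for each poset in (1) and (2). Different values of $n$ give different values of $\rho$, so there are infinitely many designs. For $n=4$ we start with $k=6$, $\sigma=2/3$ and $\zeta=9$. We may then take $t=1$ at each step, which replaces $k$ by $k\zeta$ and $\zeta$ by $\zeta^2$. The final block size is $\frac23\cdot9^{2^{s-2}}$, so the lower bound is attained.
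\end{proof}

\section{Reduction of the case $r=p^2$}

The rest of the paper proves Theorem \ref{square}. \textbf{We assume henceforth that $r=p^2$ with $p$ prime, and that $G$ preserves a non-trivial partition $\Sigma$ with $d$ classes of size $c$.} By Lemma \ref{fisher} we have $g>1$. Since $\lambda<r$, it follows that $g=R=p$. Thus
\[
\lambda=pa,\qquad c=1+ep,\qquad d=1+hp,\qquad \ell=1+ae,\qquad aeh<p.
\]
In particular, $c$ and $d$ are less than $p^2$. For $a=1$, the first part of the next proof may be compared with \cite[Section 3]{M2}.

\begin{lemma}\label{types}
There is a positive integer $u$ with $p=a+\ell u$ and $c=\ell(1+eu)$. Every block meets $pu$ classes and misses $hu$ classes. A class not containing a point $x$ is missed by $pu$ of the blocks through $x$. Moreover, one of the following holds:
\begin{enumerate}
\item $u=1$ and $d=p+1$.
\item $c=p+1$ and $h\geq2$.
\end{enumerate}
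\end{lemma}

\begin{proof}
By Lemma \ref{miss}, a block misses $h(p-a)/\ell$ classes, and a class not containing $x$ is missed by $p(p-a)/\ell$ blocks through $x$. Since $(h,p)=1$, the number $u=(p-a)/\ell$ is an integer. Put $w=1+eu$. Then $c=\ell w$ and $p-u=aw$, so the number of classes met by a block is
\[
m=d-hu=1+ahw.
\]
The number of blocks is $vr/k=wdp^2/m$. As $m$ is coprime to $hw$ and $d\equiv hu\pmod m$, we get $m\mid up^2$. Since $u<m<p^2$, it follows that $m=pm'$ with $m'\mid u$. Then $m'$ also divides $m-aehu=1+ah$.

Write $u=m'j$ and $1+ah=m't$. The equalities $p=m/m'$ and $p=a+\ell u$ become
\[
p=t+ej(m't-1)\qquad\text{and}\qquad p=a+m'j(1+ae).
\]
Comparing them, we obtain
\[
(t-a)(1+em'j)=j(e+m').
\]
So $t-a$ is a positive multiple of $j$, and hence $1+em'j\leq e+m'\leq1+em'$. This forces $j=1$, $t=a+1$ and $(e-1)(m'-1)=0$. Therefore $m=pu$ and $1+ah=u(a+1)$. If $u=1$, then $h=1$ and (1) holds. Otherwise $e=1$ and $h\geq2$, which is (2).
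\end{proof}

We say that $\Sigma$ is of \emph{type 1} or \emph{type 2} accordingly. Fix a class $\Delta$, a point $x\in\Delta$ and a Sylow $p$-subgroup $Q$ of $G_x$. As $v\equiv1\pmod p$, the group $Q$ is a Sylow $p$-subgroup of $G$. As $c\equiv1\pmod p$, a $p$-subgroup of $G$ which fixes a class also fixes a point of that class.

\begin{lemma}\label{sylow}
The group $Q$ is transitive on the blocks through $x$, and $x$ is its only fixed point. All its orbits on $\Delta\setminus\{x\}$ and on $\Sigma\setminus\{\Delta\}$ have length $p$.
\end{lemma}

\begin{proof}
A Sylow $p$-subgroup of a transitive group of degree $p^2$ is transitive. So Lemma \ref{flat} applies to $Q$, and every $Q$-orbit on $\PP\setminus\{x\}$ has length divisible by $p$. Hence $Q$ fixes no other point and no other class. The last assertion follows since $c,d<p^2$.
\end{proof}

Fixed points of Sylow subgroups of $G(\Sigma)$, for primes larger than $\lambda$, are used in \cite[Section 2]{DP2} to produce subdesigns. In our situation $p$ divides $\lambda$, and passing to the fixed points removes the common factor of $r$ and $\lambda$.

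\begin{proposition}\label{fixed}
Let $S$ be a subgroup of index $p$ in $Q$ whose set $F$ of fixed points has at least two elements. Then the following hold:
\begin{enumerate}
\item Every non-empty trace on $F$ has size $1+\rho(|F|-1)$, and the blocks with this trace form a single $S$-orbit, of length $p$.
\item Either $F\subseteq\Delta$, or $F$ meets each class of $\Sigma$ in at most one point.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=N_G(S)$. For $y\in F$, choose a Sylow $p$-subgroup $Q^{(y)}$ of $G_y$ containing $S$. Then $S$ has index $p$ in $Q^{(y)}$, so $Q^{(y)}\leq N$. We now use Gleason's familiar argument. By Lemma \ref{sylow}, $Q^{(y)}$ fixes only $y$. So the $N$-orbit of $y$ has length congruent to $1$ modulo $p$, while any other $N$-orbit in $F$ has length divisible by $p$. As $y$ is arbitrary, $N$ is transitive on $F$. Since $Q^{(y)}$ is transitive on the blocks through $y$, Lemma \ref{trace} applies to $F$ and $N$.

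The orbits of $S$ on the $p^2$ blocks through $y$ have a common length, which is $p$ or $p^2$, because $S$ is normal of index $p$ in $Q^{(y)}$. Blocks in the same $S$-orbit have the same trace on $F$, and the overlap number of $F$ divides $g=p$. So both the orbit length and the overlap number equal $p$, which gives (1).

The traces therefore form a $2$-design in which a point lies on $p$ blocks and two points lie on $a$ blocks. As $(p,a)=1$, Lemma \ref{fisher} shows that $N$ is primitive on $F$. The non-empty intersections of $F$ with the classes of $\Sigma$ form an $N$-invariant partition of $F$, and (2) follows.
\end{proof}

\section{The case where $\Sigma$ is of type 1}

\begin{proposition}\label{type1}
No non-trivial $G$-invariant partition is of type 1.
\end{proposition}

\begin{proof}
Suppose that $u=1$ and $d=p+1$. By Lemma \ref{sylow}, $S=Q(\Sigma)$ has index $p$ in $Q$. It fixes a point in every class, so by Proposition \ref{fixed}(2) its set $F$ of fixed points has exactly one point in each class. Thus $|F|=p+1$, and the non-empty traces on $F$ have size $a+1$.

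Let $y\in F\setminus\{x\}$. By Lemma \ref{types}, exactly $p$ blocks through $y$ miss $\Delta$. They form an $S$-invariant set, so they all have the same trace on $F$ by Proposition \ref{fixed}(1). Hence the distinct non-empty traces on $F$ of the blocks missing $\Delta$ partition $F\setminus\{x\}$. It follows that $a+1$ divides $p$. This is impossible, because $1<a+1<a+\ell=p$.
\end{proof}

\section{The case where $\Sigma$ is of type 2}

By Proposition \ref{type1}, every non-trivial $G$-invariant partition is of type 2. So its classes have size $p+1$, and there are more than $p+1$ of them. In this section we put $K=G(\Sigma)$ and $S=Q(\Delta)$.

By Lemma \ref{sylow}, $Q$ is transitive on $\Delta\setminus\{x\}$, and $S$ has index $p$ in $Q$. By Proposition \ref{fixed}(2), the fixed points of $S$ are exactly the points of $\Delta$. Hence $S$ has $h$ orbits on $\Sigma\setminus\{\Delta\}$, each of length $p$.

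\begin{lemma}\label{Ktrans}
$K$ is transitive on each class of $\Sigma$.
\end{lemma}

\begin{proof}
For $y\in\Delta$, let $Q^{(y)}$ be a Sylow $p$-subgroup of $G_y$ containing $S$, and let $M$ be generated by these groups. Each $Q^{(y)}$ is transitive on $\Delta\setminus\{y\}$, so $M$ is transitive on $\Delta$.

The group $Q^{(y)}$ normalises $S$. Since $h<p$, it fixes each of the $h$ orbits of $S$ on $\Sigma\setminus\{\Delta\}$, and on each of them it induces the same group of order $p$ as $S$ does. Hence $M$ induces a $p$-group on $\Sigma$. The number of orbits of $M\cap K$ on $\Delta$ is therefore a power of $p$. It also divides $|\Delta|=p+1$, so it is $1$. Since $K\trianglelefteq G$, the same holds on every class for $K$.
\end{proof}

\begin{lemma}\label{Kprime}
The order of $K$ is not divisible by $p$.
\end{lemma}

\begin{proof}
Suppose the contrary. The groups induced by $K$ on the classes are isomorphic, and $K$ embeds in their direct product, so each has order divisible by $p$. Hence the Sylow $p$-subgroup $Q\cap K$ of $K$ has orbits of lengths $1$ and $p$ on every class. Thus, on each class, $K_x$ either is transitive or fixes exactly one point.

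Suppose that $K_x$ is transitive on a class $\Delta'$, and let $B$ be a block through $x$ meeting $\Delta'$. As $K_x\trianglelefteq G_x$, the length $t$ of the $K_x$-orbit of $B$ divides $p^2$. Each point of $\Delta'$ lies on $t\ell/(p+1)$ blocks of this orbit. So $p+1$ divides $\ell$, whereas $\ell<c=p+1$.

Therefore $K_x$ fixes exactly one point in each class. All point stabilisers in $K$ have the same order, so these $d$ points are the points $y$ with $K_y=K_x$. Having the same stabiliser in $K$ is a $G$-invariant equivalence relation. We obtain a non-trivial $G$-invariant partition with $v/d=p+1$ classes, a contradiction.
\end{proof}

\begin{lemma}\label{Kreg}
Distinct blocks in the same $K$-orbit are disjoint. Moreover, $K$ is abelian and acts faithfully and regularly on each class.
\end{lemma}

\begin{proof}
Let $\mu$ be the number of blocks through $x$ in a $K$-orbit containing at least one such block. By flag-transitivity, $\mu$ depends neither on $x$ nor on the orbit, and so it divides $r=p^2$. By Lemmas \ref{types} and \ref{Ktrans}, the orbit has length $\mu c/\ell=\mu(1+u)$. Hence $\mu=1$ by Lemma \ref{Kprime}. This proves the first assertion, and shows that $K_x$ fixes every block through $x$.

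The orbits of $K_x$ on $\Delta\setminus\{x\}$ have equal length dividing $p$, because $K_x\trianglelefteq G_x$. So $K_x=K(\Delta)$ by Lemma \ref{Kprime}, and this group fixes every block meeting $\Delta$. A point $y\notin\Delta$ lies on $\lambda c/\ell>\lambda$ such blocks, and all of them contain $y^\kappa$ for each $\kappa\in K(\Delta)$. Hence $y^\kappa=y$. Thus $K_x=1$. Finally, $Q$ is transitive on $\Delta\setminus\{x\}$, so it permutes the non-identity elements of $K$ transitively by conjugation. Therefore $K$ is elementary abelian.
\end{proof}

We finish with a theorem of Jordan: a primitive group of degree $n$ which contains a cycle of prime length $p<n$ is $(n-p+1)$-transitive (see \cite[Section 13]{W}).

\begin{proof}[Proof of Theorem \ref{square}]
Let $C=C_G(K)$. Then $K\leq C\trianglelefteq G$, and $S\leq C$ since $[S,K]\leq K(\Delta)=1$. The $C$-orbits on points form a $G$-invariant partition. They have more than $p+1$ points each, because $S$ acts non-trivially on $\Sigma$. So $C$ is point-transitive.

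By Lemma \ref{Kreg}, every block $B$ through $x$ satisfies $B\cap\Delta=x^{K_B}$. Hence two blocks through $x$ have the same stabiliser in $K$ if and only if they have the same trace on $\Delta$. Fix one such stabiliser $W$, and let $\Omega$ be the set of $K$-orbits of blocks whose members have stabiliser $W$ in $K$. Then $C$ acts on $\Omega$. All blocks in a member of $\Omega$ meet the same $pu$ classes, and we say that the member meets these classes.

Each member of $\Omega$ meeting $\Delta$ contains exactly one block through $x$. By Proposition \ref{fixed}(1) with $F=\Delta$, there are exactly $p$ such members, and $S$ permutes them transitively. As $C$ is transitive on $\Sigma$, every class is met by exactly $p$ members of $\Omega$. Since $d=pu+hu$ by Lemma \ref{types}, we get
\[
|\Omega|=\frac{dp}{pu}=p+h<2p.
\]
So $S$ induces on $\Omega$ a group generated by a $p$-cycle. Every member of $\Omega$ meets some class, and therefore lies in a $C$-orbit of length at least $p$. Hence $C$ is transitive on $\Omega$. It is even primitive, since an imprimitive transitive group of degree less than $2p$ has order prime to $p$.

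By Jordan's theorem, $C$ is transitive on the $h$-subsets of $\Omega$. Thus every $h$-subset of $\Omega$ is the set of members missing some class. As $h\geq2$, this gives
\[
u(p+h)=d\geq\binom{p+h}{h}\geq\binom{p+h}{2},
\]
and so $2u\geq p+h-1>p$. But $p=a+\ell u>2u$. This contradiction shows that $G$ preserves no non-trivial partition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AADDP} S. H. Alavi, C. Amarra, A. Daneshkhah, A. Devillers, C. E. Praeger, Higher-dimensional grid-imprimitive block-transitive designs, arXiv:2404.11241.

\bibitem{ADDP} S. H. Alavi, A. Daneshkhah, A. Devillers, C. E. Praeger, Block-transitive designs based on grids, \emph{Bull. London Math. Soc.} \textbf{55} (2023).

\bibitem{ADP1} C. Amarra, A. Devillers, C. E. Praeger, Chain-imprimitive, flag-transitive $2$-designs, arXiv:2401.13885.

\bibitem{ADP2} C. Amarra, A. Devillers, C. E. Praeger, Block-transitive designs with a poset of imprimitive partitions, arXiv:2512.16246.

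\bibitem{BPRS} R. A. Bailey, C. E. Praeger, C. A. Rowley, T. P. Speed, Generalized wreath products of permutation groups, \emph{Proc. London Math. Soc.} (3) \textbf{47} (1983), 69--82.

\bibitem{CP} P. J. Cameron, C. E. Praeger, Block-transitive $t$-designs I: point-imprimitive designs, \emph{Discrete Math.} \textbf{118} (1993), 33--43.

\bibitem{CZ} A. R. Camina, P.-H. Zieschang, On the normal structure of flag transitive automorphism groups of $2$-designs, \emph{J. London Math. Soc.} (2) \textbf{41} (1990).

\bibitem{Da} H. Davies, Flag-transitivity and primitivity, \emph{Discrete Math.} \textbf{63} (1987), 91--93.

\bibitem{De} P. Dembowski, \emph{Finite Geometries}, Springer, 1968.

\bibitem{DP1} A. Devillers, C. E. Praeger, On flag-transitive imprimitive $2$-designs, arXiv:2007.10613.

\bibitem{DP2} A. Devillers, C. E. Praeger, Analysing flag-transitive point-imprimitive $2$-designs, arXiv:2208.12455.

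\bibitem{HM} D. G. Higman, J. E. McLaughlin, Geometric $ABA$-groups, \emph{Illinois J. Math.} \textbf{5} (1961), 382--397.

\bibitem{MS} J. Mandi\'c, A. \v{S}uba\v{s}i\'c, Flag-transitive and point-imprimitive symmetric designs with $\lambda\leq10$, \emph{J. Combin. Theory Ser. A} \textbf{189} (2022).

\bibitem{M1} A. Montinaro, Flag-transitive, point-imprimitive symmetric $2$-$(v,k,\lambda)$ designs with $k>\lambda(\lambda-3)/2$, arXiv preprint, March 2022.

\bibitem{M2} A. Montinaro, The Higman--McLaughlin Theorem for the flag-transitive $2$-designs with $\lambda$ prime, arXiv:2504.11407.

\bibitem{ORR} E. O'Reilly Regueiro, On primitivity and reduction for flag-transitive symmetric designs, \emph{J. Combin. Theory Ser. A} \textbf{109} (2005), 135--148.

\bibitem{P} C. E. Praeger, The flag-transitive symmetric designs with $45$ points, blocks of size $12$, and $3$ blocks on every point pair, \emph{Des. Codes Cryptogr.} \textbf{44} (2007), 115--132.

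\bibitem{SCZ} J. Shen, J. Chen, S. Zhou, Flag-transitive $2$-designs with prime square replication number and alternating groups, \emph{Des. Codes Cryptogr.} \textbf{91} (2023).

\bibitem{W} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
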